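\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Db}{\overline{D}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SLE}{\mathrm{SLE}_6}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mix}{mix}

\begin{document}
\title{\bf\large Explicit rates of convergence for planar random walks\\ conditioned to have no intersections}
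\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition two independent simple random walks on $\Z^2$, started at the origin, to avoid each other until they reach distance $N$. Shiraishi proved that the conditioned laws converge, with error $O(e^{-\delta\sqrt{\log N}})$. Coupling methods give a power of $N$ with an unspecified exponent. We prove that for the paths stopped at distance $L$ the relative error is $O((L/N)^{\theta})$ for every
\[
\theta<\frac{3+\sqrt{73}}{8}=1.443\ldots
\]
We also determine the exponent with which the conditioned walks mix between scales. It equals $3/16$.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Introduction}

Seen from a cut point, the past and the future of a simple random walk are two walks that do not meet. In $\Z^2$, two independent walks from the origin reach distance $N$ without meeting with probability of order $N^{-\xi}$. This is due to Lawler \cite{L96}, and the value $\xi=5/4$ is due to Lawler, Schramm and Werner \cite{LSW2}. Avoidance for all time therefore has probability zero, and the local picture at a cut point must be defined as a limit.

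Shiraishi \cite{S12} constructed this limit $P^\sharp$ in dimensions two and three. In the plane he obtained the error bound $e^{-\delta\sqrt{\log N}}$, which came from Lawler's theorem for Brownian motion \cite{L95}. Power laws are also available. For Brownian motion, see the spectral gap in \cite{LSWa} and the three-dimensional result \cite{LV}. For walks, see the couplings of Gao, Li, Panov and Shiraishi \cite{GLPS}. We thus regard a rate $N^{-\delta}$ with some $\delta>0$ as known. These arguments show that two conditioned pairs can be coupled at each scale with some positive probability, and they give no value for $\delta$. We know of no earlier explicit exponent.

Two questions arise.
\begin{enumerate}
\item[(i)] How fast do the conditioned laws converge?
\item[(ii)] How strongly are the conditioned walks at a large scale correlated with their beginnings?
\end{enumerate}
A coupling gives the same bound for both, but the answers are different. For (ii) we show that the exact exponent is $3/16$. For (i) we obtain every exponent below $1.443$. In particular the error is much smaller than $1/N$, the relative error in approximating a circle on the lattice.

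The proof has two parts. In the first we replace one of two Brownian motions by $\SLE$, which has the same hull \cite{LSWr}. Weighting by the derivative martingale of \cite{LSW2} leaves a diffusion of two angles, whose spectrum we compute. The lowest mode of angular frequency $s$ decays with exponent $3s^2/16$. (This agrees with the winding variance $\kappa/k^2$ of Wieland and Wilson \cite{WW} for $\kappa=6$, $k=4$.) A reflection argument shows that the mode $s=1$ is really present for the walks. In (i), all the slow modes cancel, because the conditioning is invariant under quarter turns and under exchange of the walks. What remains is the cost of a return of one path to the neighbourhood of the origin.

In the second part we pass to the lattice without losing anything in the exponent. We use no rate in the invariance principle. Instead we approximate the transfer operator by one of finite rank, so that only finitely many probabilities have to converge. Norms that measure dependence on the distant past appear in \cite{LSWa}, and our perturbation argument is in the spirit of \cite{KL}.

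We write $c$ for positive finite constants that may change from line to line. They may depend on the exponents $\theta,\beta,\epsilon$ below.

\subsection{Framework and Main results}

Identify $\mathbb{R}^2$ with $\mathbb{C}$. Let $D(z,r)$ be the open disc with centre $z$ and radius $r$, and put $D(r)=D(0,r)$. Let $S^1,S^2$ be independent simple random walks on $\Z^2$ from $0$, and let $\tau^i(N)=\inf\{k:|S^i(k)|\ge N\}$.

As in \cite{S12}, $\Gamma(N)$ is the set of pairs $\gb=(\gamma^1,\gamma^2)$ of lattice paths from $0$, stopped on leaving $D(N)$, with $\gamma^1(j)\ne\gamma^2(k)$ whenever $(j,k)\ne(0,0)$. Put
\[
A_N=\{(S^1[0,\tau^1(N)],S^2[0,\tau^2(N)])\in\Gamma(N)\},\qquad P_N=P(\,\cdot\mid A_N).
\]
For $\gb\in\Gamma(L)$ and $N\ge L$, let $P_N(\gb)$ be the $P_N$-probability that the walks begin with $\gb$, and let $P^\sharp(\gb)=\lim_N P_N(\gb)$. Set
\[
\xi=\frac54,\qquad \xi'=\frac{13+\sqrt{73}}8,\qquad \theta_*=\xi'-\xi=\frac{3+\sqrt{73}}8 .
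\]

\begin{thm}\label{main}
For every $0<\theta<\theta_*$ there is $c<\infty$ such that for all $L\ge1$, $N\ge cL$ and $\gb\in\Gamma(L)$,
\[
\big|P_N(\gb)-P^\sharp(\gb)\big|\le c\Big(\frac LN\Big)^{\theta}P^\sharp(\gb).
\]
In particular, the two laws on $\Gamma(L)$ are within $c(L/N)^\theta$ in total variation.
\end{thm}

Let $\mix(L,N)$ be the supremum of $|\mathrm{Cov}_{P_N}(f,g)|$ over $f,g$ with values in $[-1,1]$, where $f$ is a function of the two paths $S^i[0,\tau^i(L)]$ and $g$ is a function of the two paths $S^i[\tau^i(N/4),\tau^i(N)]$.

\begin{thm}\label{mixing}
The quantity
\[
\sup_{L\ge1,\ N\ge4L}\ (N/L)^{\theta}\mix(L,N)
\]
is finite if $\theta<3/16$ and infinite if $\theta>3/16$.
\end{thm}

We do not claim that $\theta_*$ is optimal in Theorem \ref{main}. The method is planar and does not address the three-dimensional case of \cite{S12}.

Section 2 lists the results that we quote. Section 3 contains the estimates for Brownian motion and the lower bound in Theorem \ref{mixing}. Section 4 transfers the upper bounds to the lattice.

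\section{Known Results}

\subsection{Intersection Exponents}

\begin{prop}[\cite{L96}, Theorem 1.3 and Corollary 4.6; \cite{LSW2}]\label{xi11}
We have $c^{-1}N^{-\xi}\le P(A_N)\le cN^{-\xi}$. For $1\le r\le N$, two independent walks started in $\Db(r)$ and stopped on leaving $D(N)$ are disjoint with probability at most $c(r/N)^\xi$.
\end{prop}

In \cite{L96} the walk $S^1$ may revisit the origin. Decomposing at its last visit shows that this changes the probability by a bounded factor.

\begin{prop}[\cite{LSW3}; see also \cite{LSWa}, (1.2)]\label{xi13}
The intersection exponent $\xi(1,3)$ equals $\xi'$. Thus, if four independent Brownian motions start in $\Db(1)$ and are stopped on leaving $D(R)$, the first is disjoint from the other three with probability at most $cR^{-\beta}$, for every $\beta<\xi'$.
\end{prop}

From now on $\beta$ is an arbitrary number in $(\xi,\xi')$.

\subsection{Beurling Estimate and Separation}

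A \emph{hull} is a compact connected set with connected complement and more than one point. For compact $K$, let $\Fill(K)$ be the complement of the unbounded component of $\mathbb{C}\setminus K$. Let $\G_K$ be the Green function of that component, with $\G_K(z)\sim\log|z|$ at infinity, extended by zero. Subgraphs of $\Z^2$ are regarded as subsets of the plane.

\begin{prop}[\cite{L05}, Theorem 3.76; \cite{L91}, Theorem 2.5.2]\label{beurling}
Let $K$ be a continuum (a connected subgraph) joining $\Db(z,r)$ to the complement of $D(z,R)$. A Brownian motion (a walk) started in $\Db(z,r)$ leaves $D(z,R)$ before hitting $K$ with probability at most $c(r/R)^{1/2}$.
\end{prop}

By inversion, the Brownian estimate also holds for inward crossings. We use two standard consequences. First, Green functions of hulls with diameter bounded below are uniformly $\frac12$-H\"older. Second, a path that comes close to a macroscopic connected set is very likely to hit it soon. Hence Donsker's theorem applies to probabilities of avoiding such sets, uniformly in the set and the starting point. We refer to this as the invariance principle.

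\begin{prop}[Separation lemma; \cite{S18}, Section 2]\label{sep}
There is $c>0$ such that the following holds for large $l$ and all $\gb\in\Gamma(l)$. Given $A_{2l}$ and that the walks begin with $\gb$, with probability at least $c$ both $S^1[0,\tau^1(2l)]$ and $-S^2[0,\tau^2(2l)]$ lie in $D(3l/2)\cup\{\re z\ge4l/3\}$. Moreover, for $N>2l$,
\[
P(A_N\mid\gb)\ge c(l/N)^\xi P(A_{2l}\mid\gb).
\]
\end{prop}

Together with Proposition \ref{xi11}, this gives
\begin{equation}\label{sharplower}
P^\sharp(\gb)\ge cP_{2l}(\gb),\qquad \gb\in\Gamma(l).
\end{equation}

\subsection{$\SLE$}

\begin{prop}[\cite{LSWr}, Theorem 9.1]\label{samehull}
Start a Brownian motion and a whole-plane $\SLE$ at the same point of a disc, and stop them on leaving it. Their filled traces have the same law.
\end{prop}

The filled trace determines the endpoint. Given its past, whole-plane $\SLE$ continues as radial $\SLE$ towards $\infty$.

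\begin{prop}[Locality; \cite{LSW1}, Section 2.2; \cite{LSW2}, Section 4.1]\label{local}
Up to a time change, radial and chordal $\SLE$ from the same point have the same law until their targets are separated. Radial $\SLE$ curves in $\Omega'\subset\Omega$, with the same starting point and target, have the same law until they hit the closure of $\Omega\setminus\Omega'$.
\end{prop}

Consider radial $\SLE$ in $\{|z|>1\}$, with Loewner maps $g_t(z)\sim e^{-t}z$ and driving point $e^{\ii W_t}$. For a boundary point $e^{\ii V_0}$, write $g_t(e^{\ii V_0})=e^{\ii V_t}$ and $X_t=V_t-W_t\in(0,2\pi)$. Then
\[
dV_t=\cot(X_t/2)\,dt,\qquad d\log|g_t'(e^{\ii V_0})|=-\frac{dt}{2\sin^2(X_t/2)}.
\]
As in \cite{LSW2}, It\^o's formula shows that
\begin{equation}\label{mart}
e^{\xi t}\,|g_t'(e^{\ii V_0})|\sin(X_t/2)
\end{equation}
is a martingale, if it is set to zero once the point is swallowed. Let $E^*$ be expectation under the law weighted by \eqref{mart}. By Girsanov's theorem, under this law
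\[
dX_t=4\cot(X_t/2)\,dt-\sqrt6\,d\mathsf{b}_t
\]
for a standard Brownian motion $\mathsf b$. This diffusion stays in $(0,2\pi)$ and is reversible for $\mu(dx)=\sin^{8/3}(x/2)\,dx$. Its transition density with respect to $\mu$ is bounded for each $t>0$, uniformly for $t\ge1$, by the expansion in Gegenbauer polynomials of $\cos(x/2)$. Note that
\begin{equation}\label{winding}
V_t-X_t/4\ \text{ is a Brownian motion with variance } 3t/8.
\end{equation}

\section{Asymptotics of non-intersection probabilities}

\subsection{Preliminary}

A \emph{configuration} $\x=(K^1,w^1;K^2,w^2)$ consists of compact connected sets $K^i\ni0$, called obstacles, and points $w^i\in K^i$, called tips. Let $\X_r$ be the set of configurations with $K^i\subset\Db(2r)$ and $|w^i|\ge r/2$. It is compact in the Hausdorff topology. Paths $\omega^i$ from $w^i$ \emph{survive} if they are disjoint and $\omega^i\cap K^{3-i}=\emptyset$ for $i=1,2$.

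We shall test surviving paths against functions of their hulls. For $0<\iota\le1/2$, let $\mathcal H_\iota$ be the set of hulls $J$ with $\Db(\iota)\subset J\subset\Db(3/2)$. Put $h_\vartheta(J)=\max_{z\in J}\re(e^{-\ii\vartheta}z)$ and
\[
\mathsf d(J,J')=\int_0^{2\pi}\Big(|\G_J-\G_{J'}|(2e^{\ii\vartheta})+|h_\vartheta(J)-h_\vartheta(J')|\Big)d\vartheta .
\]
By equicontinuity, $\mathcal H_\iota$ is totally bounded. By monotonicity, $\mathsf d$ is additive along increasing families of hulls.

An \emph{observable} $U=(\iota,\varsigma,u,\chi)$ consists of $\iota$, a number $0<\varsigma\le1/10$, a Lipschitz function $u:\mathcal H_\iota^2\to\mathbb C$, and a finite complex measure $\chi$ with compact support in $D(\iota/4)$. For paths $\omega^i$ starting in $D(3\iota/4)$, let $\omega^i_{\zeta,\rho}$ be $\omega^i+\zeta$ stopped on leaving $D(\rho)$. Put $J^i_{\zeta,\rho}=\Fill(\omega^i_{\zeta,\rho}\cup\Db(\iota))$ and
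\begin{equation}\label{defU}
U(\omega^1,\omega^2)=\int\chi(d\zeta)\int_1^{1+\varsigma}\frac{d\rho}{\varsigma}\,
u(J^1_{\zeta,\rho},J^2_{\zeta,\rho})\,\mathbf 1\{\omega^1_{\zeta,\rho}\cap\omega^2_{\zeta,\rho}=\emptyset\}.
\end{equation}
The two averages will make $U$ regular under perturbations of the paths.

For $\x\in\X_1$, $R\ge3/\iota$ and independent Brownian motions $B^i$ from the tips, define
\[
Q_R(\x,U)=R^\xi\,E\big[U(B^1/R,B^2/R)\big],
\]
where the indicator in \eqref{defU} is replaced by the indicator that the stopped paths survive.

We say that $U$ has \emph{spin} $s\in\Z$ if rotating both paths by $\vartheta$ multiplies $U$ by $e^{\ii s\vartheta}$. The spin of $u$ is defined in the same way. Call $U$ \emph{regular} if $\chi$ has a smooth radial density and $u$ is a finite sum of Lipschitz functions that have a spin. Let $\Sigma$ be the group of order eight generated by the quarter turn and the exchange of the indices $1,2$. In this section constants may depend on $U$, and our aim is the following result.

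\begin{prop}\label{goal}
There is a bounded function $\mathcal Q_0$ on $\X_1$ with the following property. For every regular $U$ there is a number $\alpha(U)$, linear in $u$, such that uniformly in $\x\in\X_1$,
\[
Q_R(\x,U)=\alpha(U)\mathcal Q_0(\x)+O(R^{-3/16}).
\]
If $u$ is $\Sigma$-invariant, the error is $O(R^{-\theta})$ for every $\theta<\theta_*$.
\end{prop}

\subsection{Several Lemmas}

The lemmas of this subsection bound the cost of returning to a small scale. For a closed set $K$, and for either Brownian motion or the walk, put
\[
Z_{r,R}(K)=\sup_{|z|\le r}P^z(\text{leave }D(R)\text{ before hitting }K)
+\sup_{|z|\ge R}P^z(\text{hit }\Db(r)\text{ before }K).
\]
For the walk, $K$ is a subgraph and $r$ is large.

\begin{lem}\label{harnack}
Let $R\ge10r$, and suppose that $K$ contains a continuum crossing $\{r<|z|<R\}$. Let $p(K)$ be the probability that a path from $0$ avoids $K$ between its exits from $D(4r)$ and $D(R/2)$. Then $Z_{r,R}(K)\le c\,p(K)$.
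\end{lem}

\begin{proof}
Let $K'=K\setminus D(2r)$, and let $p'$ be the probability that a path from $0$ leaves $D(R/2)$ before hitting $K'$. By Harnack's inequality, the first supremum is at most $cp'$.

Let $G$ be the Green function of the path killed on $K'$. Then $G(\cdot,0)\ge1/c$ on $\Db(r)$. Since $K'$ contains a continuum of diameter of order $R$, we have $G(y,z)\le c$ if $y$ is an exit point of $D(R/2)$ and $|z|\ge R$. Hence for $|z|\ge R$,
\[
P^z(\text{hit }\Db(r)\text{ before }K)\le cG(z,0)=cG(0,z)\le cp'.
\]

Finally, consider the successive passages from $\Db(2r)$ to the complement of $D(4r)$. Each hits $K'$ with probability at least some $a>0$. The law of its endpoint is at most $c$ times harmonic measure from $0$. After the last passage the path stays where $K=K'$. Summing over the index of the last passage gives $p'\le\sum_{k\ge0}(1-a)^kc\,p(K)$.
\end{proof}

\begin{lem}\label{third}
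Let $\omega$ be a Brownian motion started in $\Db(r)$ and stopped on leaving $D(R)$. Then
\[
E[Z_{r,R}(\omega)^3]\le c(r/R)^\beta .
\]
The same holds for the walk if $r\ge r_0(R/r)$, with $c$ independent of $R/r$.
\end{lem}

\begin{proof}
The quantity $E[p(\omega)^3]$ is the probability that three independent paths avoid $\omega$. Apply Lemma \ref{harnack} and Proposition \ref{xi13}, and for the walk the invariance principle.
\end{proof}

By the strong Markov property, this also bounds the probability that an independent path crosses the annulus three times without hitting $\omega$.

We shall use a standard topological fact. If a circle meeting the boundary of a simply connected domain separates two connected subsets of the domain, then a single crosscut on that circle separates them. Two disjoint crosscuts $\cc,\cc'$ divide the domain into three parts. We call the part adjacent only to $\cc$ \emph{near}, and the part adjacent only to $\cc'$ \emph{far}. In the rest of this subsection $Z$ refers to Brownian motion.

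\begin{lem}\label{cross}
There is $c_1\ge2$ with the following property. Let $R\ge2c_1r$, and let $\cc\subset\partial D(r)$ and $\cc'\subset\partial D(R)$ be crosscuts of a simply connected domain $\Omega$ in the sphere. Then some conformal map $\psi:\Omega\to\HH$ sends $\cc$ and the near part into $\Db(1)$, and the far part outside $D(n)$, where
\[
(1+n)^{-1}\le cZ_{c_1r,R}(\Omega^c).
\]
\end{lem}

\begin{proof}
Send an end of $\cc$ to $0$ and an end of $\cc'$ to $\infty$. Normalize by $\sup_\cc|\psi|=1$, and put $n=\inf_{\cc'}|\psi|$. The inclusions follow.

A Brownian motion in $\HH$ from $2\ii$ hits $\psi(\cc)$ with probability bounded below, because this curve joins $0$ to the unit circle. By the inward Beurling estimate, $|\psi^{-1}(2\ii)|\le c_1r$ for a suitable $c_1$. The same motion hits $\psi(\cc')$, which joins $\partial D(n)$ to $\infty$, with probability at least $c/(1+n)$. Conformal invariance gives the claim.
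\end{proof}

\begin{lem}\label{one}
Let $\eta$ be chordal $\SLE$ in $\HH$ from a point of $[-1,1]$ to $\infty$, stopped on leaving $D(n)$, and let $Z=Z_{1,n}(\eta\cup\HH^c)$. Then $Z\le c/n$ and $E[Z]\le cn^{-2+\epsilon}$ for every $\epsilon\in(0,1)$.
\end{lem}

\begin{proof}
The first bound holds already for the set $\HH^c$. For the second, let $n$ be large and let $T$ be the exit time of $\eta$ from $D(n/20)$. In this proof $g_t$ and $W_t$ are the chordal maps and driving function. Since $|g_T(z)-z|\le3n/20$, a Brownian motion from a point $z$ with $|z|=4$ reaches $\partial D(n/2)$ before $\eta\cup\HH^c$ with probability at most $c\im g_T(z)/n$. Here $\im g_T(z)=0$ if $z$ has been swallowed. By Lemma \ref{harnack}, it suffices to prove $E[\im g_T(z)]\le cn^{-1+\epsilon}$.

Put $z_t=g_t(z)-W_t$ and $y_t=\im z_t$. By It\^o's formula $y_t|z_t|$ has drift $-y_t^3/|z_t|^3$, so it is a nonnegative supermartingale. Let $m=n^{1-\epsilon}$. As $y_t$ decreases, the event that $|z_t|$ reaches $m$ before $T$ contributes at most $c/m$.

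On the complementary event put $I=\int_0^T|z_t|^{-2}dt$. Then $T\le m^2I$, and Loewner's equation gives $\sup_{t\le T}|W_t|\le4+m+2mI$. The radius of the hull is at most $c(\sqrt T+\sup_{t\le T}|W_t|)$. Hence $1+I\ge n^\epsilon/c$, and $y_T=y_0e^{-2I}$ is smaller than any power of $1/n$.
\end{proof}

\begin{lem}\label{two}
Let $\mathcal O\subset\HH\setminus D(n)$ be a continuum. Let $\eta$ be radial $\SLE$ in $\HH$ from a boundary point outside $D(n)$ to a point of $\mathcal O$. Let $B$ be an independent Brownian motion from $\HH\cap\Db(1)$. Stop both on hitting $\mathcal O$. Then for every $\epsilon\in(0,1)$,
\[
P\big(\eta\cap\Db(1)\ne\emptyset,\ B\cap(\eta\cup\mathbb R)=\emptyset\big)\le c(1+n)^{-3+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $n$ be large. Let $\sigma$ be the time at which $\eta$ hits $\Db(2)$, and let $\Omega$ be the component of $\HH\setminus\eta[0,\sigma]$ containing the target. We may restrict to the event $\mathcal E$ that $\Omega$ contains both $\mathcal O$ and the half-disc $\HH\cap D(2)$.

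On $\mathcal E$, Proposition \ref{local} identifies $\eta[0,\sigma]$ with chordal $\SLE$ towards $0$. Apply the map $z\mapsto-n/(2z)$ and Lemma \ref{one}. They show that $Z=Z_{3c_1,n/2}(\Omega^c)$ satisfies
\[
Z\le c/n,\qquad E[Z;\mathcal E]\le cn^{-2+\epsilon}.
\]

Choose a crosscut $\cc'\subset\partial D(n/2)$ of $\Omega$ separating the half-disc from $\mathcal O$. Then choose $\cc\subset\partial D(3)$ separating the half-disc from $\cc'$. The point $B(0)$ lies in the near part, and $\eta(\sigma)$ lies on its boundary. Let $n'$ be the number given by Lemma \ref{cross}. After the map of that lemma, $B$ and the rest of $\eta$ must both go from $\Db(1)$ to $\partial D(n')$ without meeting. By Proposition \ref{local} and Lemma \ref{one}, the conditional probability of this is at most $c(1+n')^{-2+\epsilon}\le cZ^{2-\epsilon}$. Finally,
\[
E[Z^{2-\epsilon};\mathcal E]\le cn^{-1+\epsilon}E[Z;\mathcal E]\le cn^{-3+2\epsilon}.\qedhere
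\]
\end{proof}

\begin{lem}\label{return}
Let $j\ge1$, and let $K\subset\Db(1)$ be compact and connected. Let $\omega$ be a Brownian motion from a point of $K$, stopped on leaving $D(e^j)$, and put $H=\Fill(K\cup\omega)$. Let $\eta$ be radial $\SLE$ outside $H$ from the end of $\omega$ to $\infty$, and let $B$ be an independent Brownian motion from $\Db(2)$. Stop $\eta$ and $B$ on leaving a given open disc that contains $\Db(e^j)$. Then
\[
P\big(\eta\cap\Db(1)\ne\emptyset,\ B\cap(H\cup\eta)=\emptyset\big)\le ce^{-\beta j}.
\]
\end{lem}

\begin{proof}
Let $T_k$ be the exit time of $\omega$ from $D(e^k)$. Let $\mathsf k$ be the least $k\in\{1,\dots,j\}$ such that $\omega[T_k,T_j]$ misses $\Db(2)$. Suppose that $\mathsf k=k$, that $B(0)\notin H$, and that $j-k$ exceeds a large constant.

In the complement of $\Fill(\omega[T_k,T_j])$, some crosscut $\cc\subset\partial D(e^{k+1})$ separates $\Db(2)$ from $\infty$. The rest of $K\cup\omega$ lies in $\Db(e^k)$. So $\cc$ is also a crosscut of the complement of $H$, and it separates all of $\Db(2)\setminus H$ from $\infty$. Choose a crosscut $\cc'\subset\partial D(e^{j-1})$ separating $\cc$ from $\{|z|>e^j\}$.

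Apply the strong Markov property when $B$ hits $\cc$, and then Lemmas \ref{cross} and \ref{two}. Given $\omega$, our event has probability at most
\[
c\,P\big(B\text{ leaves }D(e^k)\text{ before hitting }\omega[0,T_k]\ \big|\ \omega\big)\;
Z_{c_1e^{k+1},e^{j-1}}(\omega[T_k,T_j])^{3-\epsilon}.
\]
For bounded $j-k$ we omit the last factor.

If $\mathsf k=k\ge2$, then $\omega[0,T_k]$ crosses $\{2<|z|<e^{k-1}\}$ three times. Take $\beta<\beta'<\xi'$. By the Markov property at $T_k$ and two applications of Lemma \ref{third}, the event $\{\mathsf k=k\}$ contributes at most $ce^{-\beta'k}e^{-\beta'(1-\epsilon/3)(j-k)}$. Choose $\epsilon$ small and sum over $k$.
\end{proof}

\subsection{The spectrum for radial $\SLE$}

For a hull $H\ni0$, let $f_H(z)=\cp(H)z+z_H+O(1/z)$ map $\{|z|>1\}$ conformally onto the complement of $H$, with $\cp(H)>0$. Then $H\subset\Db(4\cp H)$ and $|z_H|\le2\cp H$. A \emph{marked hull} is a triple $\bH=(H,W,V)$, where $W,V$ are angles and $X=V-W\in(0,2\pi)$.

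Let $\n_V=\lim_{y\downarrow0}y^{-1}P^{\exp(y+\ii V)}$ be the Brownian excursion measure in $\{|z|>1\}$. It gives mass $1/y$ to the paths that reach modulus $e^y$. With $\eta$ a radial $\SLE$ from $e^{\ii W}$, put
\[
\Phi_U(\bH)=\frac{\cp(H)^{-\xi}}{\sin(X/2)}\,E\int U(f_H\circ\eta,f_H\circ\omega)\,\n_V(d\omega).
\]
We use this only when $\cp H\le e^{-t_0}$, where $t_0=t_0(U)$ is large. For the disc $\Db(e^{-t})$ with angles $(v-x,v)$ we write $\Phi^\chi_t(x,v)$, displaying the dependence on $\chi$.

\begin{lem}\label{shape}
The function $\Phi_U$ is bounded. If $\bH_\sigma$ is the marked hull grown by $\eta$ up to a stopping time at which the capacity is at most $e^{-t_0}$, then
\begin{equation}\label{markov}
\Phi_U(\bH)=E^*[\Phi_U(\bH_\sigma)].
\end{equation}
If $\cp H=e^{-t}$, then
\begin{equation}\label{shape1}
\Phi_U(\bH)=\Phi_t^\chi(X,V)+O(e^{-t}).
\end{equation}
If moreover $\chi$ has a smooth density, then
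\begin{equation}\label{shape2}
\Phi_U(\bH)=\big(\Phi_t^\chi-z_H\Phi_t^{\partial\chi}-\overline{z_H}\,\Phi_t^{\bar\partial\chi}\big)(X,V)+O(e^{-2t}).
\end{equation}
\end{lem}

\begin{proof}
The map $g_\sigma$ sends $\n_V$, killed on $\eta[0,\sigma]$, to $|g_\sigma'(e^{\ii V})|\n_{V_\sigma}$. Also $u$ does not see the initial part of $\eta$. So \eqref{markov} follows from \eqref{mart}.

Let $\Phi^0$ be defined like $\Phi_U$, with $U$ replaced by the indicator that the paths are disjoint until they leave $D(1/2)$. Stop $\eta$ at the deterministic time $\sigma\ge1$ at which the capacity is $1/100$. From there the excursions reaching $\partial D(1/2)$ have bounded mass, so
\[
\Phi^0\le cE^*[1/\sin(X_\sigma/2)]\le c .
\]
Since $|\Phi_U|\le c\Phi^0$, the function $\Phi_U$ is bounded.

Next let $\phi$ be univalent outside $\Db(e^{-t})$, with $|\phi(z)-z|\le\epsilon$ for $|z|\ge\iota/2$ and $\epsilon$ small. We claim that for all paths $\omega^1,\omega^2$,
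\begin{equation}\label{lip}
|U(\phi\circ\omega^1,\phi\circ\omega^2)-U(\omega^1,\omega^2)|\le c\epsilon .
\end{equation}
Fix $\zeta$. Applying $\phi$ to a given piece of path moves its hull $J$ by at most $c\epsilon$ in $\mathsf d$. This is clear for $h_\vartheta$. For the Green function, use conformal invariance and note that the preimage of $\partial D(\iota)$ lies between the circles of radii $\iota\pm\epsilon$. By the maximum principle, replacing one of these two discs by the other changes the Green function by at most $\log\frac{\iota+\epsilon}{\iota-\epsilon}$. The Green functions are also uniformly Lipschitz near $\partial D(2)$.

Moreover, $\phi\circ\omega^i+\zeta$ leaves $D(\rho)$ between the times at which $\omega^i+\zeta$ leaves $D(\rho-\epsilon)$ and $D(\rho+\epsilon)$. The indicator in \eqref{defU} is monotone in $\rho$, so it changes only for $\rho$ in an interval of length $2\epsilon$. By additivity of $\mathsf d$,
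\[
\int_1^{1+\varsigma}\mathsf d(J^i_{\zeta,\rho-\epsilon},J^i_{\zeta,\rho+\epsilon})\,d\rho\le c\epsilon .
\]
This proves \eqref{lip}.

Both terms in \eqref{lip} vanish unless the paths are disjoint until they leave $D(1/2)$. After integration and normalization, the error is therefore at most $c\epsilon\Phi^0$. By the area theorem, $f_H(e^tz)=z+z_H+O(e^{-2t})$ for $|z|\ge\iota/2$. Taking $\phi(z)=f_H(e^tz)$ gives \eqref{shape1}.

For \eqref{shape2} take $\phi(z)=f_H(e^tz)-z_H$. Translating both paths by $z_H$ replaces $\chi$ by $\chi(\cdot-z_H)$, which equals $\chi-z_H\partial\chi-\overline{z_H}\,\bar\partial\chi+O(e^{-2t})$ in total variation.
\end{proof}

For $s\in\Z$, define a semigroup on functions on $(0,2\pi)$ by
\[
\mathcal P^s_t\varphi(x)=E^*_x\big[e^{\ii s(V_t-V_0)}\varphi(X_t)\big].
\]

\begin{lem}\label{spectrum}
Let $\|\varphi\|_\infty\le1$. For $|s|\le1$ there is a bounded linear functional $\ell_s$ such that
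\[
\mathcal P_t^s\varphi(x)=e^{-3s^2t/16}\ell_s(\varphi)e^{-\ii sx/4}+O(e^{-5t/2}).
\]
For $|s|=2$, $|s|=3$ and $|s|\ge4$, the function $\mathcal P_t^s\varphi$ is $O(e^{-t/2})$, $O(e^{-3t/2})$ and $O(e^{-5t/2})$ respectively. These bounds are uniform in $x$ and $\varphi$.
\end{lem}

\begin{proof}
We have $|\mathcal P_t^s\varphi|\le\mathcal P_t^0|\varphi|$. So for $t>0$ the operator $\mathcal P_t^s$ is Hilbert--Schmidt on $L^2(\mu)$ and bounded from $L^2(\mu)$ to $L^\infty$. It thus suffices to study the eigenvalues $-\lambda$ of the generator
\[
3\partial_x^2+4\cot(x/2)\partial_x+\ii s\cot(x/2).
\]
An eigenfunction is bounded, and in the variable $z=e^{\ii x}$ it solves
\[
3(z\partial_z)^2\varphi+\frac{z+1}{z-1}(4z\partial_z+s)\varphi=\lambda\varphi .
\]
This equation has regular singular points $0,1,\infty$, and its exponents at $1$ are $0$ and $-5/3$. So near both $x=0$ and $x=2\pi$, the function $\varphi$ is a multiple of the solution that is holomorphic at $z=1$. It therefore has no monodromy at $1$, and it is multiplied by a constant on going round $0$.

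It follows that $\varphi$ is $z^p$ times a polynomial with nonzero constant term, of some degree $n\ge0$. The indicial equations at $0$ and $\infty$ read
\[
\lambda=3p^2-4p-s=3(p+n)^2+4(p+n)+s .
\]
Hence $p=-n/2-s/(3n+4)$ and
\[
\lambda=\frac34n^2+2n+\frac{3s^2}{(3n+4)^2}.
\]
For $n\ge1$ this is at least $11/4$. For $n=0$ it is $3s^2/16$, and $\varphi$ is a multiple of $e^{-\ii sx/4}$. By \eqref{winding}, this is indeed an eigenfunction.

By reversibility, $\mathcal P_t^s$ is symmetric for the bilinear form $\int\varphi\psi\,d\mu$. A Jordan block at $n=0$ would thus force $\int e^{-\ii sx/2}d\mu=0$. For $|s|\le1$ the modulus of this integral is $\int\cos(s(x-\pi)/2)\,d\mu>0$. So the eigenvalue is simple, and the spectral radius formula completes the proof.
\end{proof}

\begin{lem}\label{pure}
Let $U$ have spin $s$. If $|s|\le1$, there is a number $\alpha_s(U)$ such that
\[
\Phi_U(\bH)=\alpha_s(U)\cp(H)^{3s^2/16}e^{\ii s(V-X/4)}+O(\cp H).
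\]
If $|s|=2$, then $\Phi_U(\bH)=O(\cp(H)^{1/2})$. If $|s|\ge3$, then $\Phi_U(\bH)=O(\cp H)$.
\end{lem}

\begin{proof}
Write $\Phi^\chi_t(x,v)=e^{\ii sv}\varphi_t(x)$. Grow the disc $\Db(e^{-t-h})$ for time $h\in[0,1]$. Then \eqref{markov} and \eqref{shape1} give
\begin{equation}\label{rec}
\varphi_{t+h}=\mathcal P_h^s\varphi_t+O(e^{-t}).
\end{equation}
Thus $\varphi_{t_0+n}=\sum_{k=0}^n\mathcal P^s_{n-k}\epsilon_k$ with $\|\epsilon_k\|_\infty\le ce^{-k}$. Lemma \ref{spectrum} gives the stated asymptotics along $t_0+\mathbb N$, with
\[
\alpha_s(U)=\sum_{k\ge0}e^{3s^2(t_0+k)/16}\ell_s(\epsilon_k).
\]
They extend to all $t$ by \eqref{rec}, and to all hulls by \eqref{shape1}.
\end{proof}

\subsection{From $\SLE$ to Brownian motion}

\begin{prop}\label{mixture}
For $\x\in\X_1$ there are real signed measures $\nu_j^\x$, $j\ge1$, on marked hulls of capacity at most $e^j$, with the following properties. For every $\theta<\theta_*$ their total variations satisfy $\|\nu_j^\x\|\le ce^{-\theta j}$. For every observable $U$, with $j_*=\lfloor\log R-t_0\rfloor$,
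\begin{equation}\label{mixeq}
Q_R(\x,U)=\sum_{j\le j_*}\int\Phi_U(\bH/R)\,\nu_j^\x(d\bH)+O(R^{-\theta}),
\end{equation}
uniformly in $\x$.
\end{prop}

\begin{proof}
\emph{Step 1: the second path starts on the boundary.}
Suppose that the obstacles lie in $\Db(1)$, that $w^2\ne0$, and that $K^1$ contains $\Db(|w^2|)$ and coincides with it near $w^2$. Replace the law of $B^2$ by the excursion measure $\n=\lim_{y\downarrow0}y^{-1}P^{e^yw^2}$, killed on $K^1$. Denote the resulting quantity by $\widehat Q_R$, and let $\mathfrak m$ be the $\n$-mass of paths that reach $\partial D(2)$. We prove \eqref{mixeq} for $\widehat Q_R$ and $j_*\ge1$, with
\begin{equation}\label{step1}
\|\nu_j\|\le c\,\mathfrak m\,e^{(\xi-\beta)j}\quad\text{and error}\quad O(\mathfrak m R^{\xi-\beta}).
\end{equation}

Fix $\zeta$ and $\rho$. The union of $K^2$ and the excursion is connected and reaches the outer circle. Hence the integrand depends on $B^1$ only through its filled trace. By Proposition \ref{samehull} we may replace $B^1$ by a whole-plane $\SLE$ $\eta$ from $w^1$.

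Write $T_j$ for exit times from $D(e^j)$. Let $\eta^j$ follow $\eta$ until $T_j$ and then continue as radial $\SLE$ outside $\Fill(K^1\cup\eta[0,T_j])$. By locality, $\eta$ and $\eta^j$ can be coupled to agree until they visit $\Db(1)$ after $T_j$. We call such a visit a return.

For either curve stopped at some $T_k$, let $\bH$ be the filling of its union with $K^1$, marked at its endpoint and at $w^2$. Put $b=|w^2|\,|(f_H^{-1})'(w^2)|$, or $b=0$ if $w^2$ has been swallowed, and set
\[
M=b\,\cp(H)^\xi\sin(X/2).
\]
The measure $\n$ killed on $H$ is the image of $b\,\n_V$ under $f_H$. Since $\G_H\le c$ on $\Db(e^k)$, we get
\begin{equation}\label{Mbound}
M\le ce^{\xi k}\,\n(\text{reach }\partial D(e^k)\text{ before hitting }H).
\end{equation}

Restrict to the event $\eta[0,T_j]\cap K^2=\emptyset$. On this event, let $\lambda_j$ be the law of $\bH$ for $\eta[0,T_j]$, weighted by $M$. On the same event, let $\lambda_j'$ be the corresponding measure for $\eta^j[0,T_{j+1}]$. By \eqref{markov}, the function $\Phi_U(\cdot/R)$ has the same integral under $\lambda_j$ and $\lambda_j'$ for $j<j_*$. Set
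\[
\nu_1=\lambda_1,\qquad\nu_{j+1}=\lambda_{j+1}-\lambda_j'.
\]
The sum in \eqref{mixeq} then telescopes to $\int\Phi_U(\cdot/R)\,d\lambda_{j_*}$.

By \eqref{Mbound}, $\|\nu_1\|\le c\,\mathfrak m$. In $\nu_{j+1}$, curves with no return before $T_{j+1}$ cancel. For the others, use \eqref{Mbound}, the Markov property of $\n$ on $\partial D(2)$, and Lemma \ref{return}. That lemma applies by Proposition \ref{samehull}, with $K=\{w^1\}$ for $\eta$ and $K=K^1$ for $\eta^j$. This gives the first bound in \eqref{step1}.

Finally, $\int\Phi_U(\cdot/R)\,d\lambda_{j_*}$ is the quantity $\widehat Q_R$ with $\eta^{j_*}$ in place of $\eta$, and with avoidance of $K^2$ required only until $T_{j_*}$. The two integrands agree unless there is a return before the curve is stopped. Lemma \ref{return}, applied for each $\zeta$ and $\rho$, gives the error in \eqref{step1}.

\emph{Step 2: general configurations.}
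For fixed $\zeta$ and $\rho$, decompose the stopped path $B^2$ at its point of least modulus $e^m$. We apply Williams' decomposition \cite{Wi} to $\log|B^2|$; equivalently, we use the excursions above its running minimum. The law of $B^2$ is then the integral, in $dm$ over $m<\log|w^2|$, of the concatenation of two pieces. The first is a Brownian motion $\omega_m$ run until it hits $\Db(e^m)$, on the event that it is not stopped earlier. The second is an excursion outside $\Db(e^m)$, normalized as above.

Let $k\ge1$ be the least integer with $\omega_m\subset\Db(e^k)$. If $k\ge2$, then $B^2$ crosses $\{2<|z|<e^{k-1}\}$ three times. By Lemma \ref{third}, the terms with $k\ge j_*$ contribute $O(R^{\xi-\beta})$ to $Q_R$.

For $k<j_*$, run $B^1$ until $T_k$. If $B^1[0,T_k]$ and $\omega_m$ survive, we obtain the obstacles
\[
K^1\cup\Db(e^m)\cup B^1[0,T_k]\qquad\text{and}\qquad K^2\cup\omega_m .
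\]
After division by $e^k$, they are as in Step 1. Integrate their mass $\mathfrak m$ over $m$, $\omega_m$ and $B^1[0,T_k]$, for the given $k$. Read backwards, the decomposition shows that this integral is at most the probability that $B^2$ leaves $D(2e^k)$ without hitting $B^1[0,T_k]$ and has this value of $k$. By Lemma \ref{third}, that probability is at most $ce^{-\beta k}$.

Now apply Step 1 with $R/e^k$. Scale the hulls back by $e^k$, multiply by $e^{\xi k}$, integrate, and sum over $k$. This gives \eqref{mixeq} with $\|\nu_j^\x\|\le cje^{(\xi-\beta)j}$ and error $O(R^{\xi-\beta}\log R)$. It remains to choose $\beta>\xi+\theta$.
\end{proof}

For $|s|\le1$, define the bounded functions
\[
\mathcal Q_s(\x)=\sum_{j\ge1}\int\cp(H)^{3s^2/16}e^{\ii s(V-X/4)}\,\nu_j^\x(d\bH).
\]
Note that $\mathcal Q_{-1}=\overline{\mathcal Q_1}$. Lemma \ref{pure} and Proposition \ref{mixture} with $\theta>1$ show that, if $U$ has spin $s=\pm1$,
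\begin{equation}\label{spinone}
Q_R(\x,U)=\alpha_s(U)\mathcal Q_s(\x)R^{-3/16}+O(R^{-1}).
\end{equation}

\subsection{Lower bound for the slowest mode}

We next show that $\mathcal Q_1$ is not invariant under exchange of the paths. In particular, it does not vanish identically. The argument is simplest on the lattice.

Let $\X_r^\Z\subset\X_r$ consist of the configurations whose obstacles are subgraphs and whose tips are vertices. For $\x\in\X_r^\Z$, define $Q_R^r(\x,U)$ like $Q_R$, with $S^i/(rR)$ in place of $B^i/R$. Walks are stopped at their first vertex outside the relevant disc. Green functions and support functions are continuous under Hausdorff convergence of the connected sets involved. So the invariance principle gives, for fixed $R$,
\begin{equation}\label{inv}
Q_R^r(\x_r,U)\to Q_R(\x,U)\qquad\text{if }r\to\infty\text{ and }\x_r/r\to\x .
\end{equation}

Regard $\Gamma(L)$ as a set of configurations. Let $\varpi$ be a subsequential limit, as $L\to\infty$, of the law of $\gb/L$ under $P_L$. It is an exchange-invariant probability measure on $\X_1$. Put
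\[
f_*(\x)=\re(w^1-w^2),\qquad u_*(J^1,J^2)=\int_0^{2\pi}e^{\ii\vartheta}h_\vartheta(J^1)\,d\vartheta .
\]
The observable $U_*=(\frac12,\frac1{10},u_*,\delta_0)$ has spin one. By \eqref{inv}, along the subsequence,
\begin{equation}\label{cov}
\re\int f_*\,Q_R(\cdot,U_*)\,d\varpi=\lim_L\,10R^\xi\int_1^{11/10}\frac{E[f_*\re u_*;A_{\rho RL}]}{P(A_L)}\,d\rho .
\end{equation}
On the right, $f_*$ is evaluated at scale $L$ and $u_*$ at scale $RL$.

\begin{lem}\label{reflect}
The left side of \eqref{cov} is asymptotic to a positive multiple of $R^{-3/16}$. Moreover, $\int f_*\mathcal Q_1\,d\varpi\ne0$.
\end{lem}

\begin{proof}
We use a cluster representation in the manner of Edwards and Sokal \cite{ES}. Let $N=\rho RL$, and condition on the folded paths $|\re S^i|+\ii\im S^i$ up to $\tau^i(N)$. The sides on which the excursions from the imaginary axis lie are independent and fair. Give an excursion the sign $+$ if it belongs to $S^1$ and lies on the right, or belongs to $S^2$ and lies on the left. Give it the sign $-$ otherwise.

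Apart from a condition on the folded paths alone, $A_N$ says the following: two excursions of different walks have equal signs whenever their folded traces meet off the axis. So given $A_N$, the excursions form clusters that carry independent fair signs.

Both $f_*$ and $\re u_*$ are odd and increasing functions of these signs. For $\re u_*$, note that moving an excursion to the right cannot decrease $h_\vartheta$ when $\cos\vartheta\ge0$, and cannot increase it when $\cos\vartheta\le0$. By Harris' inequality, the conditional expectation of $f_*\re u_*$ is nonnegative.

Let $\mathcal E$ be the event that neither walk visits the axis between $\tau^i(L)$ and $\tau^i(N)$, and that
\[
|\re S^1(\tau^1(L))|\ge L/2,\qquad|\re S^1(\tau^1(N))|\ge2N/3 .
\]
It depends only on the folded paths. On $\mathcal E$, let $\epsilon_1,\epsilon_2$ be the signs of the last excursions. Then $f_*=a_1\epsilon_1+a_2\epsilon_2$ with $a_1\ge1/2$ and $a_2\ge0$. Also $\re u_*=a\epsilon_1$ with $a\ge c$, because $|h_0-h_\pi|\ge1/6$ and $h_\vartheta$ is Lipschitz in $\vartheta$. So on $\mathcal E$ the conditional expectation of the product is at least $c$.

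Apply Proposition \ref{sep} with $l=L/2$, and then keep each walk in its own half-plane and outside $D(3L/4)$. Gambler's ruin gives $P(\mathcal E\cap A_N)\ge cR^{-2}P(A_L)$. Hence \eqref{cov} is at least $cR^{\xi-2}=cR^{-3/4}$. By \eqref{spinone}, it equals
\[
R^{-3/16}\re\Big(\alpha_1(U_*)\int f_*\mathcal Q_1\,d\varpi\Big)+O(R^{-1}).
\]
Since $3/4<1$, the coefficient of $R^{-3/16}$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing} for $\theta>3/16$]
By symmetry, $f_*$ has mean zero under $P_N$. If the supremum were finite, Proposition \ref{xi11} would make \eqref{cov} of order $O(R^{-\theta})$. This contradicts Lemma \ref{reflect}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{goal}]
Split $u$ into its spin components, and let $\alpha(U)$ be the number $\alpha_0$ of the component of spin zero. Lemma \ref{pure} gives $\Phi_U=\alpha(U)+O(\cp(H)^{3/16})$. The first assertion now follows from Proposition \ref{mixture}.

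For the second, consider first any observable $U'$ of spin $s=\pm1$ whose function $u$ is exchange-invariant. Since $f_*$ changes sign under exchange, $\int f_*Q_R(\cdot,U')\,d\varpi=0$. Then \eqref{spinone} and Lemma \ref{reflect} force $\alpha_s(U')=0$. By Lemma \ref{pure}, every exchange-invariant observable of odd spin therefore satisfies $\Phi=O(\cp H)$.

Now let $U$ be regular, with $u$ invariant under $\Sigma$. We may assume that $u$ has a single spin $s$, and then $s\in4\Z$. The observables obtained by replacing $\chi$ with $\partial\chi$ or $\bar\partial\chi$ are exchange-invariant and have odd spin. So \eqref{shape2} improves the error in \eqref{shape1}, and hence in \eqref{rec}, to $O(e^{-2t})$.

For $s\in4\Z$ the remainders in Lemma \ref{spectrum} are $O(e^{-5t/2})$. The proof of Lemma \ref{pure} thus gives
\[
\Phi_U(\bH)=\alpha(U)+O(\cp(H)^2).
\]
Insert this in \eqref{mixeq}. As $\theta<2$, we have $\sum_{j\le j_*}e^{-\theta j}(e^j/R)^2\le cR^{-\theta}$. The terms $j>j_*$ in the definition of $\mathcal Q_0$ also contribute $O(R^{-\theta})$.
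\end{proof}

\section{Proof of Main Theorems}

In this section all paths are simple random walks.

\subsection{A norm on functions of configurations}

For subgraphs $K\subset K'\subset\Db(4r)$, put
\[
d_r(K,K')=\sup_{|z|\ge r/2}P^z(\text{hit }K'\text{ strictly before }K)\cdot
\sup_{z\in K'}P^z(\text{leave }D(5r)\text{ before hitting }K).
\]
This bounds the probability that a walk from a tip hits $K'$ and then leaves $D(5r)$, all without hitting $K$.

For a function $F$ on $\X_r^\Z$, let $\|F\|_r$ be the least $C$ such that:
\begin{enumerate}
\item[(a)] $|F|\le C$;
\item[(b)] enlarging one obstacle from $K$ to $K'$ changes $F$ by at most $Cd_r(K,K')$;
\item[(c)] moving one tip from $w$ to $w'$ within its obstacle changes $F$ by at most $C(|w-w'|/r)^{1/4}$.
\end{enumerate}

\begin{lem}\label{tips}
Suppose that $F$ is defined, and satisfies (a) and (b) with constant $C$, on the larger class of lattice configurations in which the obstacles lie in $\Db(4r)$. Suppose also that for $\x\in\X_r^\Z$ and $i=1,2$,
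\[
F(\x)=E[F(\x');\ \omega\cap K^{3-i}=\emptyset].
\]
Here $\omega$ is a walk from $w^i$ stopped on leaving $D(3r)$, and $\x'$ is obtained by adding $\omega$ to $K^i$ and moving the tip to its end. Then $\|F\|_r\le cC$.
\end{lem}

\begin{proof}
Write $|w-w'|=\epsilon^2r$. We may assume that $\epsilon$ is small. By the difference estimate for discrete harmonic functions, walks from $w$ and $w'$ can be coupled so that, with probability $1-O(\epsilon)$, they leave $D(w,\epsilon r)$ at the same point and agree afterwards.

Suppose that this happens. If exactly one walk hits the other obstacle, then that obstacle comes within $\epsilon r+1$ of $w$ and the common part avoids it. By Proposition \ref{beurling} this has probability $O(\sqrt\epsilon)$. If neither hits it, compare each of the two new obstacles with their union. They differ only within distance $\epsilon r+1$ of $w$, so $d_r\le c\sqrt\epsilon$, again by Proposition \ref{beurling}. The total change is at most $cC\sqrt\epsilon$, which is (c).
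\end{proof}

Let $g$ be as in the definition of $\mix$. Put $q_{N,g}(\x)=E^\x[g;\text{ the walks survive}]$, where the walks start at the tips and are stopped on leaving $D(N)$. Then
\begin{equation}\label{qnorm}
\|q_{N,g}\|_r\le c(r/N)^\xi\qquad\text{for }N\ge100r.
\end{equation}
Indeed, (a) is Proposition \ref{xi11}. In (b), the difference comes from a walk that hits $K'$ and then leaves $D(5r)$ without hitting $K$. Apply the strong Markov property at that exit, and Proposition \ref{xi11}. Lemma \ref{tips} gives (c).

In the same way, $\|Q^r_\Lambda(\cdot,U)\|_r$ is bounded uniformly in $r$ for a fixed observable with $\iota=6/\Lambda$.

\subsection{Approximation by an operator of finite rank}

\begin{lem}\label{green}
If $J_n,J_n'\in\mathcal H_\iota$ and $\mathsf d(J_n,J_n')\to0$, then $\G_{J_n}-\G_{J_n'}\to0$ uniformly on $\Db(4)$, and $h_\vartheta(J_n)-h_\vartheta(J_n')\to0$ uniformly in $\vartheta$.
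\end{lem}

\begin{proof}
The second claim follows from equicontinuity. For the first, pass to locally uniform limits $\G,\G'$ along a subsequence. Each is harmonic where it is positive. By the maximum principle its positivity set has no bounded component, and so is connected.

The two limits agree on $\partial D(2)$, and hence outside it. They therefore agree on the unbounded component of $\{\G>0,\ \G'>0\}$. Both vanish on the boundary of this component, so it is the whole positivity set of each. Thus $\G=\G'$.
\end{proof}

Fix $\Lambda\ge200$ and set
\[
\iota=6/\Lambda,\qquad\delta=\Lambda^{-12},\qquad\varsigma=\delta^2 .
\]
Let $\chi$ be a smooth radial probability density supported in $D(\delta^2)$. Sample $\zeta$ from $\chi$, and $\rho$ uniformly from $[1,1+\varsigma]$.

Let $R=\Lambda r$. From $\x\in\X_r^\Z$, run walks $\omega^i$ until they leave $D(-R\zeta,\rho R)$. Let $\y\in\X_R^\Z$ have obstacles $K^i\cup\omega^i$ and tips at the ends of the walks. The transfer operator is
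\[
T_rF(\x)=\Lambda^\xi E[F(\y);\text{ the walks survive}].
\]

\begin{prop}\label{rank}
There are finitely many regular observables $U_a=(\iota,\varsigma,u_a,\chi)$, configurations $\x_a\in\X_1$, and $\x_a^R\in\X_R^\Z$ with $\x_a^R/R\to\x_a$, such that the operator
\[
\mathsf R_rF=T_rF-\sum_aF(\x_a^R)\,Q^r_\Lambda(\cdot,U_a)
\]
satisfies
\[
\|\mathsf R_rF\|_r\le c\Lambda^{\xi-\beta}\|F\|_R\qquad\text{for }r\ge r_*(\Lambda).
\]
The constant $c$ does not depend on $\Lambda$. The group $\Sigma$ acts on the indices $a$, and $u_a$, $\x_a$, $\x_a^R$ are equivariant.
\end{prop}

\begin{proof}
\emph{Construction.}
Call $J\in\mathcal H_\iota$ \emph{pointed at} $w\in J$ if $|w|\ge1$, $J\subset\Db(1+2\delta^2)$ and $J\setminus D(1-\delta^2)\subset\Db(w,2\delta)$.

By Lemma \ref{green}, choose $\delta'$ so that $\mathsf d(J,J')\le2\delta'$ makes the Green functions on $\Db(4)$, and the support functions, differ by at most $\delta^2/2$. If such $J,J'$ are pointed at $w,w'$, then
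\begin{equation}\label{tipclose}
|w-w'|\le c\delta .
\end{equation}
Indeed, the extreme point of $J'$ in the direction of $w$ is within $c\delta$ of $w$, and it lies outside $D(1-\delta^2)$.

Take a finite $\delta'$-net of the pairs of pointed hulls. With their points as tips, its elements are the configurations $\x_a$. Choose Lipschitz functions $u_a\ge0$ on $\mathcal H_\iota^2$ with sum $1$, such that at each pointed pair the indices at distance more than $2\delta'$ have total weight at most $\delta$. For example, add a small constant to $(2\delta'-\text{distance})_+$ and normalize.

Replace each $u_a$ by a Fej\'er mean of high order with respect to rotations. These means converge uniformly, so the stated properties persist with $2\delta$ in place of $\delta$, and $U_a$ becomes regular. Let $\x_a^R$ be a lattice configuration within bounded Hausdorff distance of $R\x_a$. Finally, take the eight images of all these objects under $\Sigma$, and divide the functions $u_a$ by $8$.

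\emph{The error for given walks.}
Let $\|F\|_R=1$, and allow the obstacles of $\x$ to lie in $\Db(4r)$. Write $Z=Z_{8r,R/2}$. For $K\subset K'\subset\Db(7r)$, each factor in the definition of $d_R$ requires a crossing of the annulus. Hence
\begin{equation}\label{contract0}
d_R(K\cup\omega,K'\cup\omega)\le Z(\omega)^2 .
\end{equation}
If $K'\subset\Db(4r)$, the strong Markov property improves this to
\begin{equation}\label{contract}
d_R(K\cup\omega,K'\cup\omega)\le Z(\omega)^2\,d_r(K,K').
\end{equation}

Let $\mathcal B$ be the event that one of the paths $\omega^i/R+\zeta$ moves by more than $\delta$ after first leaving $D(1-2\delta^2)$. By gambler's ruin, $P(\mathcal B)\le c\delta$. Off $\mathcal B$, the hulls $J^i$ associated with $\omega^i/R$ in \eqref{defU} are pointed at the endpoints. We claim that
\begin{equation}\label{round}
\Big|F(\y)-\sum_au_a(J^1,J^2)F(\x_a^R)\Big|\le c\Delta,\qquad
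\Delta=\Lambda^{-3}+Z(\omega^1)^2+Z(\omega^2)^2+\mathbf 1_{\mathcal B}.
\end{equation}

We may assume that $\mathcal B$ fails. First add the subgraph induced by $\Db(-R\zeta,6r)$ to both obstacles of $\y$, obtaining $\y^\circ$. By \eqref{contract0}, this changes $F$ by at most $Z(\omega^1)^2+Z(\omega^2)^2$.

Now let $a$ be within $2\delta'$ of $(J^1,J^2)$. For each $i$, let $K''$ be the union of the $i$-th obstacles of $\y^\circ$ and $\x_a^R$ with a shortest path between their tips. Let $K$ be either of these two obstacles. By the choice of $\delta'$, \eqref{tipclose} and H\"older continuity, $\G_K\le c\sqrt\delta$ on $K''$. The constant is absolute, because $K$ has diameter of order $R$. Since $\G_K\ge\log(5/2)$ on $\partial D(5R)$, the invariance principle gives $d_R(K,K'')\le c\sqrt\delta$ for large $R$.

We can pass from $\y^\circ$ to $\x_a^R$ by enlarging each obstacle to $K''$, moving its tip, and shrinking it. This changes $F$ by at most $c\delta^{1/4}=c\Lambda^{-3}$. The other indices have total weight at most $2\delta$, so \eqref{round} follows.

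Given $\omega^1$, the walk $\omega^2$ avoids it with probability at most $Z(\omega^1)$, and vice versa. Since $\beta<3$, Lemma \ref{third} yields
\begin{equation}\label{Delta}
E[\Delta;\ \omega^1\cap\omega^2=\emptyset]\le c\Lambda^{-\beta},
\end{equation}
uniformly over starting points in $\Db(8r)$.

\emph{The norm.}
Condition (a) for $\mathsf R_rF$ follows from \eqref{round} and \eqref{Delta}.

For (b), enlarge $K^2=K$ to $K'$, and use the same walks for both configurations. The sum in \eqref{round} does not change. If the walks survive for both, the integrands differ by at most $Z(\omega^2)^2d_r(K,K')$, by \eqref{contract}, and \eqref{Delta} applies.

If they survive for only one, then $\omega^1$ hits $K'$ and next leaves $D(5r)$, at a time $\sigma$, without having hit $K$. This has probability at most $d_r(K,K')$. There are two cases.

In the first, $\omega^1/R+\zeta$ has left $D(1-2\delta^2)$ before $\sigma$. The walk has then come back from near the outer circle without being stopped. So this case has probability at most $c\delta^2d_r(K,K')$, while $\Delta$ is bounded.

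In the second, deleting $\omega^1[0,\sigma)$ does not decrease $\Delta$. The strong Markov property at $\sigma$, with \eqref{round} and \eqref{Delta}, bounds the contribution by $c\Lambda^{-\beta}d_r(K,K')$.

Multiplying by $\Lambda^\xi$ gives (b). The functions $u_a$ do not see the walks inside $D(5r)$, so Lemma \ref{tips} applies and gives (c).
\end{proof}

\subsection{Cauchy sequence}

\begin{prop}\label{cauchy}
Let $F=(N/L)^\xi q_{N,g}$ and $F'=(N'/L)^\xi q_{N',g'}$. Assume either that $0<\theta<3/16$, or that $0<\theta<\theta_*$ and $g=g'=1$. There are $c$ and $r_*$, depending only on $\theta$, such that for $L\ge r_*$, $N'\ge N\ge100L$ and $\x,\y\in\X_L^\Z$,
\begin{equation}\label{det}
|F(\x)F'(\y)-F(\y)F'(\x)|\le c(L/N)^\theta .
\end{equation}
\end{prop}

\begin{proof}
Take $\theta_1=3/16$ in the first case, and $\theta_1\in(\theta,\theta_*)$ in the second. Take $\beta>\xi+\theta_1$, and fix $\Lambda$ so large that the bound in Proposition \ref{rank} is at most $\varrho=\Lambda^{-\theta_1}$. Put $\sigma=\Lambda^{-\theta}$, so that $\varrho<\sigma<1$. From now on constants may depend on $\Lambda$.

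Let $r_j=\Lambda^jL$, and let $n$ be the largest integer with $100r_n\le N$. For numbers $b,b'$ with $|b|+|b'|=1$, to be chosen later, put
\[
F_j=\Lambda^{-j\xi}(bF+b'F')\quad\text{on }\X^\Z_{r_j},\qquad v_j=(F_j(\x_a^{r_j}))_a .
\]
Then $F_j=T_{r_j}F_{j+1}$ for $j<n$, and $\|F_n\|_{r_n}\le c$ by \eqref{qnorm}. In the second case all vectors below are $\Sigma$-invariant, and we restrict all matrices to such vectors.

Write $\mathsf R_j=\mathsf R_{r_j}$ and $\mathsf U_jv=\sum_av(a)Q_\Lambda^{r_j}(\cdot,U_a)$. Iterating $F_j=\mathsf U_jv_{j+1}+\mathsf R_jF_{j+1}$ gives
\begin{equation}\label{expand}
F_j=\sum_{k=1}^{n-j}\mathsf R_j\cdots\mathsf R_{j+k-2}\mathsf U_{j+k-1}v_{j+k}+\mathsf R_j\cdots\mathsf R_{n-1}F_n .
\end{equation}
Evaluating at the configurations $\x_a^{r_j}$, we obtain matrices $M_{j,k}$ with
\begin{equation}\label{renew}
v_j=\sum_{k=1}^{n-j}M_{j,k}v_{j+k}+O(\varrho^{n-j}),\qquad|M_{j,k}|\le c\varrho^k .
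\end{equation}

For $k\ge1$, let $G_{j,k}$ be the matrix with entries $Q_{\Lambda^k}^{r_j}(\x_a^{r_j},U_{a'})$, and let $G_{j,0}$ be the identity. The same expansion, applied to $T_{r_j}\cdots T_{r_{j+k-2}}\mathsf U_{j+k-1}$, gives
\[
G_{j,k}=\sum_{i=1}^kM_{j,i}G_{j+i,k-i}.
\]
By \eqref{inv}, as $r_j\to\infty$ the matrix $G_{j,k}$ converges to $G_k=(Q_{\Lambda^k}(\x_a,U_{a'}))_{a,a'}$. By induction on $k$, $M_{j,k}$ also converges, to a matrix $M_k$ with
\[
|M_k|\le c\varrho^k,\qquad G_k=\sum_{i=1}^kM_iG_{k-i}.
\]
Given $\epsilon>0$, we can therefore choose $r_*$ so that
\begin{equation}\label{small}
\sum_{k\ge1}\sigma^{-k}|M_{j,k}-M_k|\le\epsilon\qquad\text{for all }j\ge0\text{ and }L\ge r_*.
\end{equation}
By Proposition \ref{goal}, there are a vector $h$ and a linear functional $\ell$ with
\begin{equation}\label{rankone}
G_kv=\ell(v)h+O(\varrho^k|v|).
\end{equation}

Put $e_j=v_j-\sum_{k=1}^{n-j}M_kv_{j+k}$. The relation between $G_k$ and $M_k$ inverts this as
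\[
v_j=\sum_{k=0}^{n-j}G_ke_{j+k}.
\]
For sequences write $\|v\|=\max_{0\le j\le n}\sigma^j|v_j|$. By \eqref{renew} and \eqref{small},
\[
\|e\|\le c\sigma^n+\epsilon\|v\| .
\]

The number $\sum_{i=0}^n\ell(e_i)$ is linear in $(b,b')$. Choose $(b,b')$ so that it vanishes. Then \eqref{rankone} gives
\[
v_j=-\sum_{i<j}\ell(e_i)\,h+O\Big(\sum_{k=0}^{n-j}\varrho^k|e_{j+k}|\Big).
\]
Since $\varrho<\sigma<1$, this implies $\|v\|\le c\|e\|$, with $c$ independent of $\epsilon$. Taking $\epsilon$ small, we conclude that $\|v\|\le c\sigma^n$.

Now \eqref{expand} with $j=0$ yields $|F_0|\le c\sigma^n\le c(L/N)^\theta$. Suppose that $|b|\ge1/2$; the other case is the same. We have
\[
b\big(F(\x)F'(\y)-F(\y)F'(\x)\big)=F_0(\x)F'(\y)-F_0(\y)F'(\x),
\]
and $F'$ is bounded by \eqref{qnorm}. This proves \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L\ge r_*$ and $g=g'=1$, and write $E_L$ for expectation under $P_L$. By the Markov property,
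\[
P_N(\gb)=P_L(\gb)\frac{F(\gb)}{E_L[F]},\qquad E_L[F]=\Big(\frac NL\Big)^\xi\frac{P(A_N)}{P(A_L)} .
\]
By Proposition \ref{xi11}, $E_L[F]$ and $E_L[F']$ are bounded below. Average \eqref{det} over $\y$ with law $P_L$, and divide by $E_L[F]E_L[F']$. This gives
\[
|P_N(\gb)-P_{N'}(\gb)|\le c(L/N)^\theta P_L(\gb),\qquad\gb\in\Gamma(L).
\]
Let $N'\to\infty$. Apply the result with $2L$ in place of $L$, and sum over the extensions of $\gb\in\Gamma(L)$. By \eqref{sharplower}, for $N\ge200L$,
\[
|P_N(\gb)-P^\sharp(\gb)|\le c(L/N)^\theta P_{2L}(\gb)\le c(L/N)^\theta P^\sharp(\gb).
\]
For $L<r_*$, sum this bound over the extensions of $\gb$ in $\Gamma(r_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing} for $\theta<3/16$]
Since $\mix(L,N)$ is bounded and increasing in $L$, we may assume that $\theta>0$, $L\ge r_*$ and $N\ge100L$. Apply Proposition \ref{cauchy} to $F=(N/L)^\xi q_{N,1}$ and $F'=(N/L)^\xi q_{N,g}$. We have
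\[
\mathrm{Cov}_{P_N}(f,g)=\frac{E_L[fF']\,E_L[F]-E_L[fF]\,E_L[F']}{E_L[F]^2}.
\]
The numerator is $O((L/N)^\theta)$ by \eqref{det}, and the denominator is bounded below.
\end{proof}

\end{document}
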